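\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\eps{\varepsilon}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}

\begin{document}

\title{Completely multiplicative functions\\ with prescribed partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
A $CMO$ function is a completely multiplicative function, equal to $1$ at $1$, whose series converges to $0$. Kahane and Saias suggested that its partial sums are always $\Omega(x^{-1/2})$, which would imply the generalized Riemann hypothesis. We show that the Riemann hypothesis makes the right exponent $1$ instead of $1/2$ when the sums are measured in mean. The same holds pointwise under the usual conjecture on primes in short intervals. Unconditionally, every exponent below $2/3$ occurs in mean (Theorem~1).

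The reason is a general one. The partial sums of any sequence bounded by $\exp(-\sqrt{\log n})$ are those of a completely multiplicative function of modulus $1$ at all large primes, up to an error governed by primes in short intervals and conjecturally $x^{o(1)}$ (Theorems~2 and~5). The Dirichlet series of such functions with small sums approximate every holomorphic function, zeros included (Theorem~3), and need have no zero-free strip (Theorem~4).

\section{The decay of $CMO$ sums, Theorem 1}

For an arithmetic function $f$, put $S_f(x)=\sum_{n\le x}f(n)$. We call $f$ a $CM$ function if $f(1)=1$ and $f(mn)=f(m)f(n)$ for all $m,n$. Following Kahane and Saias \cite{KS}, we call it $CMO$ if moreover $S_f(x)\to0$.

Their two basic examples are Euler's $\lambda(n)/n$ and the functions $\chi(n)/n^\rho$, where $\chi$ is a non-principal character and $\rho$ is a zero of $L(s,\chi)$ with positive real part. The second has partial sums $O(x^{-\operatorname{Re}\rho})$. This led them to ask how fast $S_f$ can tend to $0$. They proved that $S_f(x)=\Omega(1/x)$ and proposed that $S_f(x)=\Omega(1/\sqrt x)$; see also the account in \cite{Nea}. The generalized Riemann hypothesis would then be a consequence of multiplicativity alone.

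Our aim is to find out how much multiplicativity does restrict partial sums. For $CMO$ functions the answer is as follows.

\begin{theorem}
Let $0<c<1$.

\textup{(i)} If $c<2/3$, there is a $CMO$ function $\varphi$ such that
\begin{equation}\label{mean}
\frac1X\int_X^{2X}|S_\varphi(x)|\,dx\ll X^{-c}.
\end{equation}

\textup{(ii)} Under the Riemann hypothesis, this holds for every $c<1$.

\textup{(iii)} Suppose that $\pi(x+x^\eps)-\pi(x)\gg_\eps x^\eps/\log x$ for every $\eps\in(0,1)$ and large $x$. Then for every $c<1$ there is a $CMO$ function $\varphi$ with $S_\varphi(x)\ll x^{-c}$.

In each case $|\varphi(n)|=n^{-\beta}$ for some $\beta<1$. In \textup{(i)} and \textup{(ii)}, $\varphi$ is real.
\end{theorem}

The exponent $1$ in (ii) and (iii) is optimal. Indeed (\ref{mean}) with $c>1$ gives $\sum|\varphi(n)|<\infty$, and the Euler product then has a non-zero value. The pointwise statement (iii) is conditional: with what is known about primes, our method gives it only for $c<19/40$.

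Section~2 presents the information on primes that we use. Theorems~2, 3 and~4 are stated and discussed in Sections~3 and~4, and Theorem~1 is deduced at the end of Section~4. They all rest on Theorem~5, which is stated in Section~5 and proved in Sections~6 and~7. The proofs of Theorems~2, 3 and~4 occupy Sections~8, 9 and~10.

Throughout, $p$ is a prime, $s=\sigma+it$, and $F(s)$ is the series $\sum f(n)n^{-s}$ or its analytic continuation. We write $\log_2$, $\log_3$ for iterated logarithms and $\tau_k$ for the $k$-fold divisor function.

\section{Two properties of the primes}

For $1\le H\le X$, let $\cE(X,H)$ be the measure of the set of $x\in[X/2,3X]$ with
$$\pi(x+H)-\pi(x)<H/(\log X)^{3/2}.$$
Let $0\le\theta<1$. We consider two properties, each required for all small $\eps>0$.

\medskip
$P(\theta)$:\quad $\pi(x+x^{\theta+\eps})-\pi(x)\gg_\eps x^{\theta+\eps}/\log x$ for large $x$.

$Q(\theta)$:\quad $\cE(X,H)\ll_\eps X^{1+\theta+\eps}/H$ for large $X$ and $1\le H\le X$.
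\medskip

By subdivision, $P(\theta)$ implies that $\cE(X,H)=0$ for $H\ge X^{\theta+\eps}$ and large $X$. Baker, Harman and Pintz \cite{BHP} proved $P(21/40)$, and $P(0)$ is the hypothesis of Theorem~1(iii). The following lemma comes from the classical work of Selberg \cite{Sel} and Heath-Brown \cite{HB} on prime gaps. We recall the argument, since we need many primes and not just one.

\begin{lemma}\label{LQ}
$Q(1/3)$ holds. The Riemann hypothesis implies $Q(0)$.
\end{lemma}

\noindent\textbf{Proof.} Let $\theta$ be $1/3$ or $0$. We may assume $X^{\theta+\eps}\le H\le X^{3/5}$. Put $T=X(\log X)^3/H=X^\tau$. For $x\in[X/2,3X]$, the explicit formula reads
$$\psi(x+H)-\psi(x)=H-\sum_{|\gamma|\le T}\int_x^{x+H}u^{\rho-1}du+o(H),$$
where $\rho=\beta+i\gamma$ runs over the non-trivial zeros of $\zeta$. Proper prime powers contribute $o(H)$. Any set $Z$ of these zeros contributes $O(H\sum_ZX^{\beta-1})$ pointwise. By Cauchy--Schwarz and expansion of the square, its contribution also has mean square $O(H^2(\log X)^2\sum_ZX^{2\beta-2})$. Hence
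\begin{equation}\label{EZ}
\cE(X,H)\ll X(\log X)^2\sum_{\rho\in Z}X^{2\beta-2},
\end{equation}
provided that the remaining zeros satisfy $\sum X^{\beta-1}=o(1)$. Under the Riemann hypothesis we put every zero in $Z$ and obtain $Q(0)$.

Unconditionally, the density theorems of Ingham and Huxley \cite[Chapter~11]{Iv} give
$$N(\sigma,T)\ll T^{3(1-\sigma)/(3\sigma-1)}(\log T)^{O(1)}\qquad(2/3\le\sigma\le1).$$
Let $Z$ consist of the zeros with $\beta\le\sigma_1:=\tau+1/3+\eps/4$. For $\sigma\ge\sigma_1$ we have $X^{\sigma-1}N(\sigma,T)\ll X^{-\eps(1-\sigma)/4}(\log X)^{O(1)}$. So the proviso holds, by the Vinogradov--Korobov zero-free region. For $2/3\le\sigma\le\sigma_1$,
$$2\sigma-2+\frac{3\tau(1-\sigma)}{3\sigma-1}
=\tau-\frac23+\frac{6\sigma-4}{3\sigma-1}\Big(\sigma-\tau-\frac13\Big)\le\tau-\frac23+\frac\eps4.$$
The zeros with $\beta<2/3$ add $O(X^{-2/3}T\log T)$ to the sum in (\ref{EZ}). Thus $\cE(X,H)\ll X^{4/3+\eps}/H$. \hfill$\square$

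\section{Prescribed partial sums, Theorem 2}

Let $\cU$ be the set of $CM$ functions $f$ with the two following properties.

(a) $|f(p)|=1$, except at finitely many primes, where $f(p)=0$.

(b) $\sum_pf(p)\chi(p)p^{-1-it}$ converges for every Dirichlet character $\chi$ and every real $t$.

\noindent By (a), $f$ has the size of a character. By (b), it does not pretend to be any function $\chi(n)n^{it}$.

We call a function $E$ on $[1,\infty)$ \emph{$\theta$-small} if $E(x)\ll_\eps x^{\theta+\eps}$ for all $\eps>0$. We call it \emph{$\theta$-small in mean} if $\int_1^X|E(x)|dx\ll_\eps X^{1+\theta+\eps}$ for all $\eps>0$.

\begin{theorem}
Assume $P(\theta)$ \textup{(}resp.\ $Q(\theta)$\textup{)}. Let $b$ be any sequence such that $|b(n)|\le\exp(-\sqrt{\log n})$ for large $n$. Then there is $f\in\cU$ such that $S_f-S_b$ is $\theta$-small \textup{(}resp.\ $\theta$-small in mean\textup{)}.

If $b$ is real, $f$ can be taken real, provided in the first case that $\theta\ge1/2$.
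\end{theorem}

Let us make three comments.

\medskip
\noindent\textbf{1)} Unconditionally the error is $O(x^{21/40+\eps})$, and $O(x^{1/3+\eps})$ in mean. Under the Riemann hypothesis it is $O(x^\eps)$ in mean, and under $P(0)$ it is $O(x^\eps)$ everywhere. By comparison, independent random values at the primes give sums of size $x^{1/2+o(1)}$, as in Wintner's model.

\medskip
\noindent\textbf{2)} No regularity is asked of $b$, but some decay is necessary. Indeed $|S_f(x)|/x$ varies slowly for every multiplicative $f$ with $|f|\le1$. By the Lipschitz estimate of Granville and Soundararajan \cite{GS}, the theorem becomes false with $(\log n)^{-1/4}$ in place of $\exp(-\sqrt{\log n})$.

\medskip
\noindent\textbf{3)} If the finitely many zero values $f(p)$ are replaced by $1$, then $S_f(x)$ becomes a sum of $(\log 2x)^{O(1)}$ terms $S_f(x/d)$. This preserves both kinds of smallness of $S_f$. It also preserves the zeros of $F$ in $\sigma>0$.

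\section{Zeros of the generating series, Theorems 3 and 4}

If $S_f$ is $\theta$-small, the series $F$ converges for $\sigma>\theta$. If $S_f$ is only $\theta$-small in mean, the formula
\begin{equation}\label{mellin}
F(s)=s\int_1^\infty S_f(x)x^{-s-1}dx
\end{equation}
still continues $F$ to this half-plane. In the next two theorems $S_f$ is always $21/40$-small as well.

\begin{theorem}
Assume $P(\theta)$ \textup{(}resp.\ $Q(\theta)$\textup{)}. Let $g$ be holomorphic in the strip $\theta<\sigma<1$, let $K$ be a compact subset of the strip, and let $\eta>0$. Then there is $f\in\cU$ such that $S_f$ is $\theta$-small \textup{(}resp.\ in mean\textup{)} and
$$\max_K|F-g|<\eta.$$
If $g$ is real on the real axis, $f$ can be taken real, with the same proviso as in Theorem~2.
\end{theorem}

\begin{theorem}
Assume $P(\theta)$ \textup{(}resp.\ $Q(\theta)$\textup{)}. There is $f\in\cU$ such that $S_f$ is $\theta$-small \textup{(}resp.\ in mean\textup{)} and $F$ has zeros with real parts less than $1$ and arbitrarily close to $1$. With the same proviso, $f$ can be taken real.
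\end{theorem}

\noindent\textbf{1)} Series with unimodular $CM$ coefficients are known as Helson zeta functions. Seip \cite{Seip}, Bochkov and Romanov \cite{BR} and Andersson \cite{And} showed that their meromorphic continuations can have essentially arbitrary zeros and poles. A zero gives a $CMO$ function only if the series itself converges there. The problem of obtaining zeros of the series, rather than of a continuation, is raised in \cite{Zer}. Theorem~3 supplies such zeros unconditionally near any finite set in $21/40<\sigma<1$.

\medskip
\noindent\textbf{2)} Unlike Voronin's universality theorem, Theorem~3 allows $g$ to vanish. Under $P(0)$, the series converges for $\sigma>0$, just as $L(s,\chi)$ does, and the approximation is available in the whole critical strip.

\medskip
\noindent\textbf{3)} Koukoulopoulos \cite{Kou} showed that small partial sums of a bounded $CM$ function imply a prime number theorem for it. Theorem~4 shows that they do not imply a zero-free strip, such as the one announced for Dirichlet $L$-functions in \cite{OAI}.

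\medskip
\noindent\textbf{4)} The point $s=1$, which gives Euler's example, behaves differently. Let $f$ be a real $CM$ function with $|f|\le1$ and $F(1)=0$. The coefficients of $\zeta F$ are non-negative, and at least $3/4$ at squares of primes. By Landau's theorem, $S_f$ cannot be $\theta$-small in mean for any $\theta<1/2$.

\medskip
\noindent\textbf{Proof of Theorem 1.} In cases (i), (ii), (iii) we have respectively $Q(1/3)$, $Q(0)$, $P(0)$, and the corresponding $\theta$ satisfies $\theta+c<1$. Take a closed disc $K$ with real centre $s_0$ inside the strip $\max(\theta+c,21/40)<\sigma<1$. Apply Theorem~3 to $g(s)=s-s_0$, with $\eta$ the radius of $K$. By Rouch\'e's theorem $F$ has exactly one zero $\rho$ in $K$, and $\rho$ is real if $f$ is. By comment~3 of Section~3 we may make $f$ unimodular everywhere.

Put $\varphi(n)=f(n)n^{-\rho}$. The series converges at $\rho$, so $\varphi$ is $CMO$. Partial summation and (\ref{mellin}) give
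$$S_\varphi(x)=S_f(x)x^{-\rho}-\rho\int_x^\infty S_f(v)v^{-\rho-1}dv.$$
This is $O(x^{\theta-\operatorname{Re}\rho+\eps})$, in mean over $[x,2x]$ in cases (i) and (ii), and pointwise in case (iii). Since $\operatorname{Re}\rho>\theta+c$, we are done. \hfill$\square$

\section{A uniform statement, Theorem 5}

We treat together the \emph{complex case}, where $f(p)$ lies on the unit circle, and the \emph{real case}, where $b$ is real and $f(p)=\pm1$. Fix a large absolute constant $x_0$ and put
$$\delta(x)=\frac1{\log_3x},\quad M(x)=x^{\delta(x)}\quad(x\ge x_0),\qquad y(x)=\exp\sqrt{\log x}\quad(x\ge1).$$
The function $M$ is increasing, and $M(x)=x^{o(1)}$.

Consider an interval $(v,v+\ell]$ with $v\ge x_0$ and $M(v)\le\ell\le v$. We call it \emph{poor} if it contains fewer than $\ell/(\log v)^2$ primes. In the real case we also call it poor if more than $3\ell/y(v)$ of its integers are divisible by the square of a prime $p>y(v)$.

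\begin{lemma}\label{Lpoor}
Let $X$ be large and $1\le H\le X$. Disjoint poor intervals of length at least $2H$ contained in $[X/2,3X]$ have total length
$$\ll\cE(X,H)+Xy(X)^3/H.$$
The last term is absent in the complex case.
\end{lemma}

\noindent\textbf{Proof.} For an interval of the first kind,
$$\int_v^{v+\ell-H}\big(\pi(x+H)-\pi(x)\big)dx\le H\ell/(\log v)^2.$$
So a subset of it of measure at least $\ell/4$ is counted by $\cE(X,H)$.

In an interval of the second kind, the primes $y(v)<p\le\ell/y(v)$ account for at most $\sum(\ell/p^2+1)\le2\ell/y(v)$ integers. Put $Y=y(3X)$. Then at least $\ell/Y$ integers of the interval are divisible by some $p^2$ with $p>H/Y$. There are $O(XY/H)$ such integers up to $3X$, so the total length is $O(XY^2/H)$. \hfill$\square$

\medskip
Take $X=v$ and $H=\ell/2$. Under $P(\theta)$, with $\theta\ge1/2$ in the real case, we find that
\begin{equation}\label{short}
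\text{every poor interval has }\ \ell\le v^{\theta+o(1)}.
\end{equation}
In particular this holds for $\theta=21/40$. For $x\ge x_0$ define
$$h(x)=\max\Big(M(x),\ \sup_{(v,v+\ell]\ \mathrm{poor}}\big(2\ell-\tfrac12|x-v|\big)\Big).$$
Then $|h(x)-h(x')|\le\frac12|x-x'|$, and $M(x)\le h(x)\le x^{2/3}$ for large $x$. Moreover, for large $x$,
\begin{equation}\label{rich}
(x,x+h(x)]\ \text{ is not poor},
\end{equation}
since otherwise $h(x)\ge2h(x)$. Finally put
$$h_*(x)=\sup_{2x_0\le v\le x}\ \min_{[v/2,v]}h,\qquad
R(x)=4e^{(\log x)^{1/5}}\sum_{m\le M(x)}\big(h(x/m)+h_*(x)\big).$$

\begin{theorem}
Let $X_0$ be larger than an absolute constant. Suppose that $b(1)=1$, that $b(n)=0$ for $1<n\le X_0$, and that $|b(n)|\le1/y(n)$ for $n>X_0$. Then there is $f\in\cU$, real in the real case, which vanishes exactly at the primes $p\le X_0$ and their multiples, and satisfies
$$|S_f(x)-S_b(x)|\le R(x)\qquad(x\ge X_0).$$
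\end{theorem}

This statement is unconditional, and $R$ depends neither on $b$ nor on $X_0$. In the next two sections we use freely that $X_0$ is large.

\section{Removing the small multipliers}

\noindent\textbf{Preliminary remark.} We want to use the primes of a short interval to cancel the sum of $f-b$ over that interval. But a correction made at $p$ comes back at $2p,3p,\dots$, and these returns add up to more than the correction itself. The next lemma removes them exactly. It replaces $f-b$ by a function $u$ in which a prime $p$ occurs at $n=p$, and then not again before $pM(p)$.

\medskip
Let $\cN$ be the set of positive integers with no prime factor $p\le X_0$. Put $t_1=0$. For $m\in\cN$, $m>1$, define $T_m$ by $M(T_m)=m$, and let $t_m$ be a point of $[T_m/2,T_m]$ where $h$ is least. Note that $t_m\ge m$. Write $k(X)=\lfloor(\log_2X)^2\rfloor$.

\begin{lemma}\label{Lid}
There are numbers $\omega(a,d)$, for $a\ge1$ and $d\in\cN$, which vanish for $ad\le X_0$, are real if $b$ is, and have the following properties.

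\textup{(i)} Let $f$ be any $CM$ function vanishing at the primes $p\le X_0$, and put
$$u(n)=f(n)\mathbf 1_{n\ \mathrm{prime}}+\sum_{ad=n}\omega(a,d)f(d).$$
Then
$$S_f(x)-S_b(x)=\sum_{m\in\cN,\ mt_m<x}f(m)\big(S_u(x/m)-S_u(t_m)\big).$$

\textup{(ii)} If $\omega(a,d)\ne0$ and $p\mid d$, then $pM(p)\le ad$.

\textup{(iii)} If $X\ge X_0$ and $ad\le2X$, then $|\omega(a,d)|\le\tau_{k(X)-1}(d)/y(a)$.
\end{lemma}

\noindent\textbf{Proof.} The letters $d,d',e,m,m'$ denote elements of $\cN$. For each $a\ge1$, define $\kappa(a,d)$ by induction on $d$ through
\begin{equation}\label{kap}
\sum_{md'=d,\ ad'>t_m}\kappa(a,d')=\mathbf 1_{d=1}.
\end{equation}
The term $m=1$ is $\kappa(a,d)$. Thus $\kappa(a,1)=1$, and $\kappa(1,d)=0$ for $d>1$. A term with $m>1$ has $T_m\le2ad'\le ad$, so $m\le M(ad)$. By induction,
\begin{equation}\label{supp}
\kappa(a,d)\ne0,\ p\mid d\quad\Longrightarrow\quad p\le M(ad).
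\end{equation}

Next we bound $\kappa$. Let $a>X_0$ and $ad\le2X$. Adding the missing terms to (\ref{kap}) and applying M\"obius inversion gives
$$\kappa(a,d)=\mu(d)+\sum_{emd'=d,\ ad'\le t_m}\mu(e)\kappa(a,d').$$
Here $m\ge M(ad')>1$, so $ad\ge(ad')^{1+\delta(X)}$. The relation can therefore be iterated at most $r:=\lfloor3\log_2X\log_3X\rfloor$ times. Each resulting term has modulus at most $1$ and corresponds to a factorization $d=e_1m_1\cdots e_im_id'$, with $i\le r$ and all $m_j>1$. Inserting factors equal to $1$, we obtain
\begin{equation}\label{kb}
|\kappa(a,d)|\le\tau_{2r+1}(d).
\end{equation}

For $n\in\cN$ put $w(n)=\sum_{ad=n}\kappa(a,d)$. By (\ref{kap}),
$$\sum_{m\mid n,\ n/m>t_m}w(n/m)=1.$$
Take $n=m'p$ with $m'<M(p)$. Every $m\mid m'$ occurs in the sum, because $t_m<p$. No multiple $m$ of $p$ occurs, because then $n/m<p\le t_m$. Hence $\sum_{m\mid m'}w(mp)=1$ for all $m'<M(p)$, and M\"obius inversion gives
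\begin{equation}\label{wp}
w(p)=1,\qquad w(m'p)=0\quad(1<m'<M(p)).
\end{equation}

Now set $\omega(1,d)=w(d)$ for composite $d$, and $\omega(a,d)=-b(a)\kappa(a,d)$ for $a>X_0$. Set $\omega=0$ in all other cases. Property (ii) follows from (\ref{wp}), (\ref{supp}) and $M(x)\le\sqrt x$. Property (iii) follows from (\ref{kb}), since $2r+3\le k(X)$. Finally, $f-b$ vanishes on $[1,X_0]$, so
$$u(n)=\sum_{ad=n}\kappa(a,d)\big(f(a)-b(a)\big)f(d).$$
By (\ref{kap}) and complete multiplicativity,
$$\sum_{m\mid n,\ n/m>t_m}f(m)u(n/m)=f(n)-b(n).$$
Summing over $n\le x$ proves (i). \hfill$\square$

\medskip
Put $W(n)=\sum_{ad=n}|\omega(a,d)|$. We need two estimates in short intervals. The first uses the method of Landreau \cite{Lan}, and the second that of Rankin.

\begin{lemma}\label{Lshort}
Let $x\ge X_0$, $M(x)\le H\le x$ and $I=(x,x+H]$.

\textup{(i)} $\sum_{n\in I}W(n)^2\le H\exp((\log x)^{1/5})$.

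\textup{(ii)} At most $H\exp(-(\log x)^{2/5})$ integers of $I$ have a divisor greater than $x^{\delta(x)/8}$ whose prime factors are all at most $2y(x)$.
\end{lemma}

\noindent\textbf{Proof.} (i) We have $W(n)\le\tau_k(n)$ with $k=k(x)$. Start from the prime factorization of $n$, and merge two factors as long as there are two that are at most $\sqrt H$. This writes $n$ as a product of at most $J=\lfloor3\log_3x\rfloor$ factors, each either prime or at most $H$. Put $q=k^{2J}$. Since $\tau_k$ is submultiplicative and $\tau_k^{2J}\le\tau_q$,
$$\tau_k(n)^2\le q\sum_{d\mid n,\ d\le H}\tau_q(d).$$
The sum over $I$ is thus at most $2Hq(1+\log H)^q$. This suffices, because $q=\exp(O((\log_3x)^2))=(\log x)^{o(1)}$.

(ii) Put $D=x^{\delta(x)/8}$ and $z=2y(x)$. Such an integer has a divisor of the same kind in $(D,zD]$, and $zD\le H$. So the number in question is at most
$$2HD^{-1/\log z}\prod_{p\le z}\big(1-p^{-1+1/\log z}\big)^{-1}
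\le H\exp\Big(-\frac{\sqrt{\log x}}{9\log_3x}\Big)(\log z)^{O(1)}.$$
This gives the stated bound. \hfill$\square$

\section{Proof of Theorem 5}

\noindent\textbf{Preliminary remark.} We choose the $f(p)$ at random, with a small bias that cancels the current error. Random primes with a prescribed average were used by Diamond, Montgomery and Vorhauer \cite{DMV} for Beurling systems, and independent biased signs were studied by Aymone and Sidoravicius \cite{AS}. Revealing the primes in order, so as to obtain a martingale, is standard for random multiplicative functions.

The difficulty here is that the biases depend on all earlier choices, so they might reinforce each other. We show that, once the primes up to about $y(X)$ are known, all the biases up to $X$ are almost deterministic. A composite number then has essentially the product of the biases of its prime factors. This is much smaller than the bias we allow at a prime of the same size.

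\medskip
\noindent\textbf{The construction.}
Put $a_0=X_0$ and
$$h_j=h(a_j),\qquad a_{j+1}=a_j+h_j,\qquad I_j=(a_j,a_{j+1}].$$
Then $a_{j+1}\le2a_j$ and $h_{j-1}\le2h_j$. By (\ref{rich}), the number $P_j$ of primes in $I_j$ is at least $h_j/(\log a_j)^2$.

For $|c|<1$ we define a probability measure $\nu_c$ with mean $c$. In the complex case it is the Poisson measure of the point $c$ on the unit circle. In the real case $c$ is real and $\nu_c$ is carried by $\{-1,1\}$. Put $\gamma_l(c)=\int z^l\,d\nu_c(z)$. In the complex case $\gamma_l(c)=c^l$. In the real case $\gamma_l(c)$ is $c$ for odd $l$ and $1$ for even $l$. In both cases
\begin{equation}\label{lip}
|\gamma_l(c)-\gamma_l(c')|\le l\,|c-c'|.
\end{equation}
Let $\Pi_j$ be the nearest-point projection onto the closed disc with centre $0$ and radius
$$\Delta_j=\exp\big(-(\log a_{j+1})^{1/3}\big).$$
It does not increase distances.

Set $f(p)=0$ for $p\le X_0$, and $N_{-1}=0$. Suppose $f$ has been chosen at the primes $p\le a_j$. By Lemma~\ref{Lid}(ii), this determines
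$$C_j=\sum_{ad\in I_j}\omega(a,d)f(d).$$
Put
$$c_j=\Pi_j\Big(-\frac{C_j+N_{j-1}}{P_j}\Big).$$
Given the past, choose the $f(p)$ for $p\in I_j$ independently with law $\nu_{c_j}$, and put
$$N_j=\sum_{p\in I_j}\big(f(p)-c_j\big).$$
We write $c(p)=c_j$ for $p\in I_j$. We shall prove that, for each $j$,
\begin{equation}\label{key}
\mathbb P\big(|C_j|+|N_{j-1}|>P_j\Delta_j\big)\le a_j^{-2}.
\end{equation}

Fix $j$ and abbreviate
$$X=a_j,\quad L=\log X,\quad\delta=\delta(X),\quad y=y(X),\quad A=\exp(L^{1/5}).$$
Let $i_0\le j$ be the least index with $a_{i_0}\ge y$. Call a prime $p>X_0$ \emph{early} if $p\le a_{i_0}$, and \emph{late} otherwise. Early primes, if there are any, are at most $2y$. Late primes exceed $y$. For $i_0\le i\le j$ we have, using Lemma~\ref{Lshort}(i),
\begin{equation}\label{sizes}
h_i\ge y^\delta,\qquad\sum_{n\in I_i}W(n)^2\le Ah_i,\qquad\sum_{n\in I_i}W(n)\le Ah_i.
\end{equation}

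\medskip
\noindent\textbf{First step: a process without noise.}
We define a multiplicative function $\tilde f$ on $\cN$. At early primes put $\tilde f(p^l)=f(p)^l$. For $i=i_0,i_0+1,\dots$ put successively
$$\tilde C_i=\sum_{ad\in I_i}\omega(a,d)\tilde f(d),\qquad
\tilde c_i=\Pi_i(-\tilde C_i/P_i),\qquad
\tilde f(p^l)=\gamma_l(\tilde c_i)\quad(p\in I_i).$$
These quantities depend only on the values of $f$ at the early primes, and $|\tilde f|\le1$. We claim that, whatever those values are,
\begin{equation}\label{det}
|\tilde C_j|\le2Ah_j\exp\big(-(1+\delta/3)L^{1/3}\big).
\end{equation}

First discard the $n=ad\in I_j$ for which the part of $n$ composed of early primes exceeds $X^{\delta/8}$. In the real case, also discard those divisible by the square of a late prime. By Lemma~\ref{Lshort}(ii) and (\ref{rich}), at most $2h_j\exp(-L^{2/5})$ integers are discarded. By Cauchy--Schwarz they contribute at most $h_j(2A)^{1/2}\exp(-\frac12L^{2/5})$.

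Next discard the terms with $a>X^{\delta/8}$. By Lemma~\ref{Lid}(iii) they contribute at most
$$\exp\big(-\sqrt{\delta L/8}\big)\sum_{n\in I_j}\tau_{k(X)}(n)\le Ah_j\exp\big(-\sqrt{\delta L/8}\big),$$
since the proof of Lemma~\ref{Lshort}(i) bounds the mean square of $\tau_{k(X)}$ itself. Both discarded contributions are negligible in (\ref{det}).

In each remaining term, the late part of $d$ is at least $X^{1-\delta/4}$. By Lemma~\ref{Lid}(ii), every $p\mid d$ satisfies $\log p\le\log(2X)/(1+\delta)$. Also $|\tilde f(p^l)|\le\exp(-l(\log p)^{1/3})$ for late $p$ with $p^l\,\|\,d$. Therefore $|\tilde f(d)|\le e^{-V}$, where
$$V=\sum_{p^l\|d,\ p\ \mathrm{late}}\frac{l\log p}{(\log p)^{2/3}}
\ge\Big(1-\frac\delta4\Big)L\,\Big(\frac{1+\delta}{\log2X}\Big)^{2/3}
\ge\Big(1+\frac\delta3\Big)L^{1/3}.$$
With (\ref{sizes}), this proves (\ref{det}).

\medskip
\noindent\textbf{Second step: the noise.}
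Let $d_{<p}$ and $d_{>p}$ be the parts of $d$ composed of the primes less than $p$ and greater than $p$. Telescoping gives
$$f(d)-\tilde f(d)=\sum_{p^l\|d,\ p\ \mathrm{late}}f(d_{<p})\big(f(p)^l-\tilde f(p^l)\big)\tilde f(d_{>p}).$$
Add and subtract $\gamma_l(c(p))$ in the middle factor. For $i_0\le i\le j$ we obtain
$$C_i-\tilde C_i=\sum_{p\ \mathrm{late}}\xi_{i,p}+E_i,$$
where, with $l$ the exponent of $p$ in $d$,
$$\xi_{i,p}=\sum_{ad\in I_i,\ p\mid d}\omega(a,d)f(d_{<p})\big(f(p)^l-\gamma_l(c(p))\big)\tilde f(d_{>p}).$$
The term $E_i$ is the same double sum over $p$ and $(a,d)$, with middle factor $\gamma_l(c(p))-\tilde f(p^l)$.

Reveal the $f(p)$ in increasing order of $p$. Since $\tilde f$ is known before any late prime is revealed, the $\xi_{i,p}$ are martingale differences. We have $|\xi_{i,p}|\le B_p$, where
$$B_p=2\sum_{n\in I_i,\ p\mid n}W(n).$$
A late prime divides at most $h_i/y+1\le2h_iy^{-\delta}$ integers of $I_i$, and each such integer has at most $L$ late prime factors. Cauchy--Schwarz and (\ref{sizes}) give
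$$\sum_pB_p^2\le8LAh_i^2y^{-\delta}.$$
Azuma's inequality, applied to the real and imaginary parts, yields
$$\mathbb P\Big(\Big|\sum_p\xi_{i,p}\Big|>h_iy^{-\delta/3}\Big)
\le4\exp\Big(-\frac{y^{\delta/3}}{32LA}\Big)\le X^{-4}.$$
The same bound holds for $N_{i-1}$, which is a sum of at most $3h_i$ martingale differences of modulus at most $2$. There are fewer than $X$ indices $i$. So, with probability at least $1-X^{-2}$,
\begin{equation}\label{good}
\Big|\sum_p\xi_{i,p}\Big|+|N_{i-1}|\le2h_iy^{-\delta/3}\qquad(i_0\le i\le j).
\end{equation}

\medskip
\noindent\textbf{Third step: propagation of the noise.}
Assume (\ref{good}), and put
$$D_i=\big(|C_i-\tilde C_i|+|N_{i-1}|\big)/h_i.$$
Since $\Pi_i$ does not increase distances, $|c_i-\tilde c_i|\le L^2D_i$. By Lemma~\ref{Lid}(ii), a late prime occurring in $E_i$ lies in an interval $I_{i'}$ with
$$i'\ge i_0,\qquad a_{i'}^{1+\delta}\le2a_i.$$
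Write $i'\prec i$ for this condition. Each $d$ that occurs has at most $L$ prime factors, counted with multiplicity. Hence (\ref{lip}), (\ref{sizes}) and (\ref{good}) give
$$D_i\le2y^{-\delta/3}+AL^3\max_{i'\prec i}D_{i'},$$
an empty maximum being $0$.

If $i'\prec i$, then $\log a_i\ge(1+\delta/2)\log a_{i'}$. All these logarithms lie in $[\sqrt L,L]$, so a chain for $\prec$ has at most $k(X)\le(\log L)^2$ terms. This is where Lemma~\ref{Lid} is decisive: the noise is amplified only that many times. We obtain
$$D_j\le2y^{-\delta/3}(2AL^3)^{k(X)}\le\exp(-L^{2/5}).$$
Together with (\ref{det}), this gives
$$\frac{|C_j|+|N_{j-1}|}{P_j}\le3L^2A\exp\big(-(1+\delta/3)L^{1/3}\big)\le\exp(-L^{1/3}-1)\le\Delta_j.$$
So (\ref{key}) is proved.

\medskip
\noindent\textbf{Conclusion.}
For each character $\chi$, the partial sums of $\sum_{p>X_0}(f(p)-c(p))\chi(p)p^{-3/4}$ form a martingale bounded in $L^2$. Almost surely all these series converge, and so do the corresponding Dirichlet series on the line $\sigma=1$. Also $\sum|c(p)|/p<\infty$. Thus $f\in\cU$ almost surely.

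Since $\sum_ja_j^{-2}<1$, (\ref{key}) allows us to fix an outcome with $f\in\cU$ in which no projection $\Pi_j$ moves its argument. With $u$ as in Lemma~\ref{Lid}, we then have
$$\sum_{n\in I_j}u(n)=C_j+P_jc_j+N_j=N_j-N_{j-1}.$$
Hence $S_u(a_j)=N_{j-1}$. For $v\in I_j$ we have $h_j\le2h(v)$, and Lemma~\ref{Lshort}(i) with Cauchy--Schwarz gives
$$|S_u(v)|\le|N_{j-1}|+\sum_{n\in I_j}\big(1+W(n)\big)\le4h(v)e^{(\log v)^{1/5}}.$$
Insert this in Lemma~\ref{Lid}(i). Every $m>1$ that occurs there has $T_m\le x$. So $m\le M(x)$ and $h(t_m)\le h_*(x)$, and we obtain $|S_f(x)-S_b(x)|\le R(x)$. \hfill$\square$

\section{Proof of Theorem 2}

Changing finitely many terms of $b$ changes $S_b$ by $O(1)$, so we may apply Theorem~5. It remains to show that $R$ is $\theta$-small, or $\theta$-small in mean.

Under $P(\theta)$, (\ref{short}) gives $h(x)\le x^{\theta+o(1)}$, and hence $R(x)\le x^{\theta+o(1)}$. In particular $R$ is always $21/40$-small.

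Assume $Q(\theta)$, and let $M(2X)\le H\le X$. The set of $x\in[X,2X]$ with $h(x)>4H$ is covered by intervals $(v-4\ell,v+4\ell)$, where $(v,v+\ell]\subset[X/2,3X]$ is poor and $\ell>2H$. By Vitali's covering lemma and Lemma~\ref{Lpoor}, this set has measure $O(X^{1+\theta+\eps}/H)$, in the real case as well as in the complex case. Integrating over $H$, we find
$$\int_X^{2X}h(x)\,dx\le X^{1+\theta+o(1)}.$$
Consequently $h_*(x)\le x^{\theta+o(1)}$, and $\int_X^{2X}h(x/m)dx\le X^{1+\theta+o(1)}$ uniformly for $m\le M(2X)$. Since $M(2X)=X^{o(1)}$, the function $R$ is $\theta$-small in mean. \hfill$\square$

\section{Proof of Theorem 3}

We may take for $K$ a closed rectangle symmetric about the real axis. By Section~8 we can fix $X_0$ so large that Theorem~5 applies and
$$|s|\int_{X_0}^\infty R(x)x^{-\sigma-1}dx<\eta/2\qquad(s\in K).$$
By (\ref{mellin}), it is enough to find a finitely supported $b$ as in Theorem~5 with
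\begin{equation}\label{target}
\Big|\sum_nb(n)n^{-s}-g(s)\Big|<\eta/2\qquad(s\in K).
\end{equation}

Choose $\beta<1$ greater than all real parts in $K$, and $\alpha>0$ with $\alpha|t|\le1$ on $K$. The map $z=e^{-\alpha s}$ sends $K$ conformally onto an annular sector $K'$. This sector is disjoint from the disc $D=\{|z|\le e^{-\alpha\beta}\}$, and $K'\cup D$ has connected complement. The function $G(s)=(1-e^{-\alpha s})/s$ does not vanish on $K$.

Fix an integer $N$ with $e^{\alpha N}>X_0$, and let $\eps>0$. Apply Runge's theorem to the function equal to $0$ near $D$ and to $z^{-N}(g(s)-1)/G(s)$ near $K'$. Multiplying the approximant by $z^N$, we obtain a polynomial $\sum_{j\ge N}\lambda_jz^j$ which has modulus at most $\eps$ on $D$ and is within $\eps$ of $(g-1)/G$ on $K'$. If $g$ is real on the real axis, we may replace the $\lambda_j$ by their real parts. By Cauchy's inequality, $|\lambda_j|\le\eps e^{\alpha\beta j}$.

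Put $B(x)=\lambda_j/x$ for $e^{\alpha j}<x\le e^{\alpha(j+1)}$, and $B(x)=0$ for $x\le e^{\alpha N}$. Then $|B(x)|\le\eps x^{\beta-1}$ and, for $s\in K$,
$$\int_1^\infty B(x)x^{-s}dx=G(s)\sum_j\lambda_jz^j=g(s)-1+O(\eps).$$
The total variation of $B(x)x^{-s}$ is $O(\sum_j|\lambda_j|e^{-\alpha j})=O(\eps)$. So the integral differs from $\sum_nB(n)n^{-s}$ by $O(\eps)$. The implied constants depend only on $K$, $\alpha$ and $\beta$.

Take $b(1)=1$ and $b(n)=B(n)$ for $n>1$. For small $\eps$ we have both $|b(n)|\le1/y(n)$ and (\ref{target}). \hfill$\square$

\section{Proof of Theorem 4}

For each $X=2^jX_0$, $j\ge0$, put
$$\eta_X=y(X)^{-2},\qquad R_X=\frac1X\int_X^{2X}R(x)dx,\qquad t_X^*=\frac{\eta_X^2X}{R_X}.$$
By Section~8, $R_X$ is both $\theta$-small and $21/40$-small as a function of $X$. In particular $X^{2/5}\le t_X^*\le X/10$, once $X_0$ is large. Apply Theorem~5 with
$$b(n)=\eta_X\cos(t_X^*\log n)\qquad(X<n\le2X).$$
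By the Kusmin--Landau inequality, the sums of $n^{it_X^*}$ and of $n^{2it_X^*}$ over subintervals of $(X,2X]$ are $O(X/t_X^*)$. Those of $b$ are therefore $O(R_X/\eta_X)$. Hence $S_b$ is $\theta$-small and $21/40$-small, and $S_f$ has the required size.

Fix a smooth function $\phi\ge0$, not identically zero, with support in $(1,2)$. Partial summation gives
\begin{equation}\label{large}
\begin{aligned}
\sum_nf(n)n^{-it_X^*}\phi(n/X)&=\sum_nb(n)n^{-it_X^*}\phi(n/X)+O(t_X^*R_X)\\
&=\Big(\frac12\int\phi+o(1)\Big)\eta_XX.
\end{aligned}
\end{equation}
The modulus of this sum is thus $X^{1-o(1)}$.

By (b) and the Euler product, $F$ does not vanish for $\sigma\ge1$. Suppose that it had no zero in $\sigma>1-2\alpha$, for some $0<\alpha<1/5$. In this half-plane $F(s)\ll|s|$, by (\ref{mellin}), and $\log F$ is bounded on each line $\sigma=1+\eps$. Littlewood's argument, using the Borel--Carath\'eodory and three circles theorems \cite[\S14.2]{Tit}, then gives $F(s)\ll_\eps(2+|t|)^\eps$ for $\sigma\ge1-\alpha$. By Mellin inversion on the line $\sigma=1-\alpha$, the left side of (\ref{large}) would be $O(X^{1-\alpha+\eps})$. This is a contradiction. \hfill$\square$

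\end{document}
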